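\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\mr}{\mathrm{mr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\List}{\mathrm{List}}
\newcommand{\cG}{\mathcal{G}}

\title{Minimum rank completion with boundedly many blocks\\[0.2em]
\Large No constant approximation factor serves all fixed patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

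\begin{document}
\maketitle

\begin{abstract}
Since the 1980's, a closed formula has been known for the smallest rank of a
completion of a block matrix whose specified blocks form a triangle. For
arbitrary patterns the problem is NP-hard, but the classical reductions write a
graph into the pattern, so the number of blocks grows with the input. When there
are only $t\times t$ blocks, filling in zeros is already optimal within a factor
of $t$. This raises the question of whether one absolute constant factor can be
achieved in polynomial time for every fixed pattern.

We answer this question negatively in characteristic zero, unless
$\mathrm{P}=\mathrm{NP}$. For every $g$ we give a fixed block pattern for which
it is NP-hard to distinguish instances with a rational positive semidefinite
completion of rank $N$ from instances all of whose complex completions have rank
greater than $gN$. The proof decodes a labelling of a graph from a bounded number
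of subspaces, by rounding almost invariant subspaces to sets of vertices. We give
applications to linear matrix expressions, linear broadcast, and Euclidean
realizations, and close with some open questions.
\end{abstract}

\section{Introduction}

\subsection{Completing block matrices: what is known}\label{subsec:known}

\paragraph{Formulas for simple patterns.}
Suppose some blocks of a block matrix are given, and the other blocks may be
chosen freely. How small can the rank be made? Kaashoek and Woerdeman answered
this for triangular patterns, by an alternating sum of ranks of specified
submatrices \cite{KW88,Woe89}. Cohen, Johnson, Rodman, and Woerdeman began the
study of general patterns \cite{CJRW89}, and Woerdeman solved the banded case
\cite{Woe93}. Much the same problem appears in information theory as linear
computation broadcast, where the capacity is known for two and for three
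receivers \cite{SJ20,YJ24}. In all these results the blocks may be arbitrarily
large, and the answer is computed by linear algebra.

\paragraph{Hardness for growing patterns.}
When every entry is its own block, the problem is NP-hard, as Peeters showed by a
reduction from graph coloring \cite{Pee96}; see also \cite{BFS99,HMRW14}. Chawin
and Haviv proved that two special cases are NP-hard to approximate within any
constant factor: the minrank of a graph over a finite field, and its
orthogonality dimension over $\R$ \cite{CH23}. Recently Guruswami, Ren, and Tang
obtained strong inapproximability results for finding a low-rank matrix in a
general matrix space over a finite field \cite{GRT26}. These reductions store the
hard instance in the pattern, or in the equations of the matrix space.

\paragraph{Fixed patterns.}
A fixed pattern cannot store anything, and it always admits a constant-factor
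approximation. Indeed, suppose there are $t$ block rows, and set all unspecified
blocks to zero. The rank of each block row is then a lower bound on the optimum,
so the resulting matrix is optimal within a factor of $t$. Musco, Musco, and
Woodruff proved a noise-tolerant guarantee of this kind, in which the loss in
rank is governed by the communication complexity of the pattern \cite{MMW21}.

Both factors grow with the pattern. We ask whether this is necessary.
\begin{quote}
Is there an absolute constant $g$ such that, for each fixed pattern, the minimum
rank can be approximated within a factor of $g$ in polynomial time?
\end{quote}
The algorithm, and even the exponent of its running time, may depend on the
pattern. The hardness results above therefore do not bear on this question, and
to the best of our knowledge it has been open.

\subsection{Completing block matrices: a new hardness result}

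\begin{definition}
A \emph{pattern} is a set $\Omega\subseteq[t]\times[t]$. A \emph{partial matrix}
$M$ with pattern $\Omega$ consists of block sizes $n_1,\dots,n_t$ and matrices
$M_{i,j}\in\M(n_i\times n_j,\Q)$ for $(i,j)\in\Omega$. For a field
$\F\supseteq\Q$, a \emph{completion} of $M$ over $\F$ is a block matrix over $\F$
that agrees with $M$ on $\Omega$. The least rank of a completion is denoted by
$\mr_\F(M)$.
\end{definition}

Our main result gives a negative answer, unless $\mathrm{P}=\mathrm{NP}$.

\begin{theorem}\label{thm:main}
For every $g\geq 1$ there is a symmetric pattern $\Omega$ with the following
property. Given a partial matrix $M$ with pattern $\Omega$ and an integer $N$, it
is NP-hard to distinguish between these two cases.
\begin{enumerate}
\item $M$ has a rational positive semidefinite completion of rank $N$.
\item Every complex completion of $M$ has rank greater than $gN$.
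\end{enumerate}
This holds under deterministic reductions, and for symmetric $M$ whose diagonal
blocks are identity matrices.
\end{theorem}

We prove Theorem~\ref{thm:main} in Section~\ref{sec:main}. By the
Nullstellensatz, $\mr_\C(M)\leq\mr_\F(M)\leq\mr_\Q(M)$ for every field $\F$ of
characteristic zero. So the theorem applies to all such fields, and equally to
symmetric and to positive semidefinite completions.

\subsection{From subspaces back to sets of vertices}\label{subsec:rounding}

Our reduction starts from a labelling problem on a graph. As the pattern is
fixed, the graph has to be placed inside a bounded number of large matrices. A
completion need not respect their coordinates, and it gives us only subspaces.
We need a way to turn subspaces into sets of vertices.

Let $X$ be a finite set, and let $V=\C^X\otimes\C^D$. We call
$V_x=e_x\otimes\C^D$ the \emph{fiber} over $x$, and write
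$V_I=\bigoplus_{x\in I}V_x$ for $I\subseteq X$. A matrix is \emph{fiberwise
scalar} if it acts on each fiber as a scalar. The distance between two subspaces
is $\dist(U,U')=\dim(U+U')-\dim(U\cap U')$, and $\|\cdot\|$ is the Frobenius
norm.

\begin{definition}
Let $Z_1,\dots,Z_\ell$ be unitary matrices on $V$ that preserve every fiber. They
are \emph{$\kappa$-separating} if for every matrix $R$ on $V$ there is a
fiberwise scalar $R_0$ with
$\|R-R_0\|^2\leq\kappa\sum_s\|Z_sR-RZ_s\|^2$.
\end{definition}

\begin{proposition}\label{prop:round}
Let $Z_1,\dots,Z_\ell$ be $\kappa$-separating. If $W\leq V$ satisfies
$\dist(Z_sW,W)\leq\eta$ for all $s$, then $\dist(W,V_I)\leq 14\kappa\ell\eta$ for
some $I\subseteq X$.
\end{proposition}

The proof, in Section~\ref{sec:round}, combines three known ideas. Applying a
spectral gap to the orthogonal projection onto $W$ is the argument of Lubotzky
and Zelmanov for dimension expanders \cite{LZ08}; see also \cite{LQWWZ22}.
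Reading a set of coordinates off a nonzero maximal minor is how Bei, Chen, Guan,
Qiao, and Sun pass from isotropic spaces to independent sets \cite{BCGQS19}. The
two are linked by rescaling the fibers, as in the work of Barthe \cite{Bar98} and
Forster \cite{For02}.

The main difficulty is to obtain almost invariant subspaces in the first place. A
completion of rank $gN$ has a great deal of spare room, and the specified
matrices do not act on its column space. We deal with this by nesting. We split
the space in several ways, place a smaller copy of the whole instance in each
part, and repeat to a bounded depth. A potential argument finds a node of this
tree at which the rank is almost additive under all the splittings. At that node
the splittings induce operators on the column space. Proposition~\ref{prop:round}
then gives a list of labels for each vertex, and a Jordan--H\"older argument
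shows that the lists have average size $O(g)$.

The nesting is related to the use of graph products to amplify gaps for index
coding \cite{BKL11} and for the fractional Haemers bound \cite{BC19}. The last
step, which decodes a labelling from a few relevant coordinates, is standard for
promise constraint satisfaction \cite{AGH17}.

\subsection{Applications}

Theorem~\ref{thm:main} transfers to other problems with a bounded number of large
constituents.

\begin{corollary}\label{cor:app}
Let $\F$ have characteristic zero. For every $g$ there is $t$ such that each of
the following quantities is NP-hard to approximate within a factor of $g$, on
rational inputs.
\begin{enumerate}
\item The least rank of $A+\sum_{i=1}^tB_iX_iC_i$, where $A$, $B_i$, $C_i$ are
given and the matrices $X_i$ range over $\F$.
\item The least number of linear forms in $x\in\F^n$ that must be broadcast so
that each of $t$ receivers can linearly compute a given linear map of $x$, using
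a given subset of the coordinates of $x$ as side information.
\item The least dimension of a Euclidean point set consisting of $t$ groups, when
for each pair of groups either all squared distances are prescribed or none is.
\end{enumerate}
\end{corollary}

The short proof is in Section~\ref{sec:app}.

\subsection{Outlook}

\paragraph{Summary.}
In characteristic zero, the best polynomial-time approximation factor for
patterns with $t\times t$ blocks is at most $t$. We show that it tends to
infinity with $t$, unless $\mathrm{P}=\mathrm{NP}$. Under this assumption, the
formulas of Section~\ref{subsec:known} have no efficiently computable extension
to all fixed patterns, even up to an absolute constant factor.

\paragraph{Open ends.}
\begin{enumerate}
\item Our lower bound grows very slowly with $t$, and we have not tried to
optimize it. Is the best factor polynomial in $t$?
\item Does Theorem~\ref{thm:main}, without positive semidefiniteness, hold over
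finite fields? Our proof of Proposition~\ref{prop:round} needs an inner product.
\item Does the hardness persist for the amortized minimum rank
$\inf_k\mr_\C(M\otimes I_k)/k$? Our list size bound uses that each fiber occurs
only once.
\end{enumerate}

\paragraph{The structure of the paper.}
Section~\ref{sec:prel} fixes notation and states the results we quote.
Section~\ref{sec:basic} prepares the labelling problem and constructs separating
matrices. Sections~\ref{sec:round}, \ref{sec:main}, and~\ref{sec:app} prove
Proposition~\ref{prop:round}, Theorem~\ref{thm:main}, and
Corollary~\ref{cor:app}, in this order.

\section{Preliminaries}\label{sec:prel}

\paragraph{Notation.}
We write $[n]=\{1,\dots,n\}$, and $U\leq V$ when $U$ is a subspace of $V$. All
spaces are finite-dimensional. The transpose and the conjugate transpose of $T$
are $T^{\mathsf T}$ and $T^*$. A \emph{signed permutation matrix} has exactly one
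nonzero entry, equal to $\pm1$, in each row and each column.

\paragraph{Almost invariant subspaces.}
Given invertible operators $z_1,\dots,z_\ell$ on a space, a subspace $U$ is
\emph{$\eta$-invariant} if $\dist(z_sU,U)\leq\eta$ for all $s$. The following
fact will be used freely.

\begin{fact}\label{fact:lip}
The function $\dist$ is a metric. The distance between two subspaces does not
increase if we add a third subspace to both, intersect both with it, or apply a
linear map to both. Consequently:
\begin{enumerate}
\item The sum and the intersection of an $\eta$-invariant and an
$\eta'$-invariant subspace are $(\eta+\eta')$-invariant.
\item A linear map that intertwines the operators sends $\eta$-invariant
subspaces to $\eta$-invariant subspaces.
\item If $\dist(U,U')\leq\eta$ and $z_sU'=U'$, then $\dist(z_sU,U)\leq2\eta$.
\end{enumerate}
\end{fact}
\begin{proof}
Let $e(U,U')$ be the least number of vectors that must be added to $U'$ to obtain
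a space containing $U$. Then $e(U,U')=\dim U/(U\cap U')$, and
$\dist(U,U')=e(U,U')+e(U',U)$. The first description of $e$ gives the triangle
inequality and the claims about sums and images. The second gives the claim about
intersections.
\end{proof}

\paragraph{Results from the literature.}
We use three published theorems.
\begin{enumerate}
\item[(a)] \emph{Gap $3$-coloring} \cite{Pet94,FHKS02}. For some $\epsilon_0>0$,
it is NP-hard to distinguish $3$-colorable $5$-regular graphs from $5$-regular
graphs in which every assignment of three colors leaves at least an $\epsilon_0$
fraction of the edges monochromatic.
\item[(b)] \emph{Parallel repetition} \cite{Raz98}. If a two-prover one-round
game has value at most $1-\gamma$, then its $k$-fold repetition has value at most
$2^{-ck}$. Here $c>0$ depends only on $\gamma>0$ and the sizes of the answer
sets.
\item[(c)] \emph{Property (T) of $\SL(3,\Z)$} \cite{Kaz67,BHV08}. There is a
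constant $\kappa_0$ such that, in every unitary representation of $\SL(3,\Z)$,
the squared distance from a vector $\xi$ to the invariant vectors is at most
$\kappa_0\sum_s\|s\xi-\xi\|^2$. The sum is over the six elementary matrices
$I+E_{i,j}$ with $i\neq j$.
\end{enumerate}

\section{Basic facts and constructions}\label{sec:basic}

\paragraph{A balanced labelling problem.}
Fix finite label sets $\Sigma$ and $\Gamma$, a finite set $\Theta$ of
\emph{types}, maps $\pi_\tau:\Sigma\to\Gamma$ for $\tau\in\Theta$, and an integer
$d_0$. An \emph{instance} is a bipartite multigraph $(X,Y,E)$ with a type on each
edge. We require that every $x\in X$ meets exactly one edge of each type, and
that every $y\in Y$ has degree $d_0$.

A \emph{labelling} assigns $\alpha(x)\in\Sigma$ to each $x\in X$ and
$\beta(y)\in\Gamma$ to each $y\in Y$. It \emph{satisfies} an edge $xy$ of type
$\tau$ if $\pi_\tau(\alpha(x))=\beta(y)$. It is \emph{balanced} if $\alpha$ takes
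all values in $\Sigma$ equally often, and $\beta$ takes all values in $\Gamma$
equally often.

\begin{lemma}\label{lem:lc}
For every $\epsilon>0$ we can fix $\Sigma,\Gamma,\Theta,(\pi_\tau),d_0$ so that it
is NP-hard to distinguish between the following cases.
\begin{enumerate}
\item Some balanced labelling satisfies every edge.
\item Every labelling satisfies less than an $\epsilon$ fraction of the edges.
\end{enumerate}
\end{lemma}
\begin{proof}
Take six disjoint copies of a graph from (a), and consider the following game.
The verifier picks a uniformly random directed edge $(u_1,u_2)$ and a uniformly
random $i\in\{1,2\}$. The first prover sees the edge and answers with an ordered
pair of distinct colors. The second sees $u_i$ and answers with a color. They win
if they agree on the color of $u_i$.

The second prover's strategy is an assignment of colors. On a monochromatic edge
the provers lose for at least one value of $i$. So in the negative case of (a),
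the value of the game is at most $1-\epsilon_0/2$.

The $k$-fold repetition is an instance as above, with $\Theta=\{1,2\}^k$,
$|\Sigma|=6^k$, $|\Gamma|=3^k$, and $d_0=10^k$. By (b), the negative case of (a)
gives case (2) for a large constant $k$. In the positive case, color the six
copies using the six permutations of one proper coloring. Every ordered pair of
distinct colors then occurs on equally many directed edges, and every color
occurs on equally many vertices. Using this coloring in each coordinate gives
case (1).
\end{proof}

\paragraph{Separating matrices.}
Next we show that eleven matrices suffice to separate any number of fibers.

\begin{lemma}\label{lem:sep}
For every $d\geq2$ there is $\kappa$ with the following property. Let $X$ be a
finite set, and let $p$ be a prime with $S:=p^2+p+1\geq2|X|+8$. Then we can
construct, in time polynomial in $S$, $\kappa$-separating matrices
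$Z_1,\dots,Z_{11}$ on $\C^X\otimes(\C^d\otimes\C^S\otimes\C^2)$. Each $Z_s$ is a
symmetric signed permutation matrix, has trace zero on every fiber, and either is
diagonal or has zero diagonal.
\end{lemma}
\begin{proof}
Let $S'$ be the power of two with $S/2<S'\leq S$. Assign to the elements $x\in X$
distinct nonconstant rows of the Sylvester--Hadamard matrix of order $S'$. Pad
these with ones to get vectors $\chi_x\in\{\pm1\}^S$.

Two distinct such vectors differ in $S'/2\geq S/4$ positions. Each of them has
exactly $S'/2$ negative entries. So for any $x$ and $x'$, equal or not, the
number of pairs $i\neq j$ with $\chi_x(i)\neq\chi_{x'}(j)$ is at least
$3S^2/8-S\geq S^2/4$.

Consider the following ten signed permutation matrices $G$ on
$\C^X\otimes\C^d\otimes\C^S$.
\begin{itemize}
\item The identity.
\item The cyclic shift and $\diag(-1,1,\dots,1)$, acting on the factor $\C^d$.
\item The six elementary matrices of $\SL(3,\Z)$, acting on the factor $\C^S$ by
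permuting the points of the projective plane over $\F_p$.
\item The diagonal matrix $\Delta$ that multiplies $e_x\otimes e_k\otimes e_i$ by
$\chi_x(i)$.
\end{itemize}
The matrices $Z_s$ are $I\otimes\diag(1,-1)$ and the ten matrices
$G\otimes E_{2,1}+G^{\mathsf T}\otimes E_{1,2}$. Only the separation property
needs proof.

Given $R$, let $\theta^2=\sum_s\|Z_sR-RZ_s\|^2$. We shall modify $R$ several
times by $O(\theta)$, with constants depending only on $d$. Since the $Z_s$ are
unitary, the commutators remain of norm $O(\theta)$ throughout.

Suppose that a fixed list of matrices on one tensor factor commutes only with
scalars. The sum of the squared norms of the commutators is then a positive
definite form on the traceless matrices of that factor. Hence any matrix that
almost commutes with the list is close to a matrix acting as the identity on that
factor. The constant does not depend on the other factors.

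Apply this first to $\C^2$, using $\diag(1,-1)$ and $E_{2,1}+E_{1,2}$. We may
then assume $R=R_1\otimes I_2$, where $\|GR_1-R_1G\|=O(\theta)$ for all ten $G$.
Apply it next to $\C^d$, and drop both factors. We are left with a matrix on
$\C^X\otimes\C^S$.

The group $\SL(3,\Z)$ is $2$-transitive on the projective plane. So by (c),
applied to the action by conjugation, we may assume that this matrix is
$R'\otimes I+R''\otimes(J-I)$, where $J$ is the all-ones matrix. Taking the
commutator with $\Delta$ multiplies its entry at $((x,i),(x',j))$ by
$\chi_x(i)-\chi_{x'}(j)$. By the two counts above, the squared norm of this
commutator is at least
\[
S\sum_{x\neq x'}|R'_{x,x'}|^2+S^2\sum_{x,x'}|R''_{x,x'}|^2 .
\]
This is at least the squared distance to $R'_0\otimes I$, where $R'_0$ is the
diagonal part of $R'$. Thus the original $R$ is within $O(\theta)$ of a fiberwise
scalar matrix.
\end{proof}

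\section{Proof of Proposition~\ref{prop:round}}\label{sec:round}

\subsection{Rounding by maximal minors}

Put $\Phi=\kappa\ell\eta$. We may assume $W\neq0$. Let $T$ be a matrix whose
columns form a basis of $W$. Call a set $B$ of $\dim W$ rows a \emph{pivot set}
if $\det T_B\neq0$. Let $\mu_B\in[0,D]^X$ count the rows of $B$ in each fiber.

\begin{claim}\label{claim:hull}
Every $\mu$ in the convex hull of the vectors $\mu_B$ satisfies
$\sum_x\mu(x)(1-\mu(x)/D)\leq\Phi$.
\end{claim}
\begin{proof}
For $\xi\in\R^X$, let $e^\xi$ be the matrix acting on $V_x$ as $e^{\xi(x)}$. It
commutes with every $Z_s$, so $W_\xi=e^{\xi/2}W$ is also $\eta$-invariant. Let
$\Pi$ be the orthogonal projection onto $W_\xi$, and let $\nu_\xi(x)$ be the
trace of its diagonal block at $x$.

For two orthogonal projections, the trace of the product is at least the
dimension of the intersection of the images. Therefore
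\[
\|Z_s\Pi-\Pi Z_s\|^2=2\dim W_\xi-2\,\tr(Z_s\Pi Z_s^*\Pi)
\leq\dist(Z_sW_\xi,W_\xi)\leq\eta .
\]
The fiberwise scalar matrix nearest to $\Pi$ acts on $V_x$ as $\nu_\xi(x)/D$. Its
squared distance from $\Pi$ is $\sum_x\nu_\xi(x)(1-\nu_\xi(x)/D)$. By the
separation property, the claimed inequality holds for every $\nu_\xi$.

It remains to approximate $\mu$ by vectors $\nu_\xi$. By the Cauchy--Binet
formula,
\[
f(\xi):=\log\det(T^*e^\xi T)=\log\sum_B|\det T_B|^2e^{\langle\xi,\mu_B\rangle}.
\]
Differentiating the first expression gives $\nabla f(\xi)=\nu_\xi$. The second
shows that $f(\xi)-\langle\xi,\mu\rangle$ is bounded below, because
$\max_B\langle\xi,\mu_B\rangle\geq\langle\xi,\mu\rangle$. A smooth function on
$\R^X$ that is bounded below has arbitrarily small gradients. So $\mu$ is a limit
of vectors $\nu_\xi$.
\end{proof}

For $a,b\in[0,D]$ with mean $m$, we have
\[
\min(a,D-a)\leq2a(1-a/D),\qquad |a-b|\leq2\min(m,D-m)\leq4m(1-m/D).
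\]
Fix a pivot set $B_0$, and let $I=\{x:\mu_{B_0}(x)>D/2\}$.
Claim~\ref{claim:hull} and the first inequality give
$\|\mu_{B_0}-D\mathbf 1_I\|_1\leq2\Phi$. In particular,
$\dim V_I-\dim W\leq2\Phi$.

Now choose a maximal independent set among the rows of $T$ outside the fibers
over $I$, and extend it to a pivot set $B_1$. Exactly $\dim W-\dim(W\cap V_I)$
rows of $B_1$ lie outside those fibers. Claim~\ref{claim:hull} for the midpoint
of $\mu_{B_0}$ and $\mu_{B_1}$, together with the second inequality, gives
$\|\mu_{B_0}-\mu_{B_1}\|_1\leq4\Phi$. Hence $\dim W-\dim(W\cap V_I)\leq6\Phi$, and
\[
\dist(W,V_I)=2\big(\dim W-\dim(W\cap V_I)\big)+\dim V_I-\dim W\leq14\Phi .
\]
This proves Proposition~\ref{prop:round}.

\subsection{An approximate Jordan--H\"older inequality}

We record a consequence for later use. Informally, subquotients of a space $H$
that are modelled on disjoint sets of fibers cannot share dimensions. For
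$\Lambda\leq H\oplus V$ and $C\leq H$, put
\[
\Lambda(C)=\{v\in V:(h,v)\in\Lambda\text{ for some }h\in C\}.
\]

\begin{lemma}\label{lem:jh}
Let $Z_1,\dots,Z_\ell$ be $\kappa$-separating on $V$, and let $z_1,\dots,z_\ell$
be invertible operators on $H$. Equip $H\oplus V$ with the operators
$z_s\oplus Z_s$. Let $I_1,\dots,I_r\subseteq X$ be disjoint. Suppose that the
subspaces $\Lambda_i\leq H\oplus V_{I_i}$ and $C_0\leq C_1\leq H$ are all
$\eta$-invariant. Then
\[
\sum_{i=1}^r\big(\dim\Lambda_i(C_1)-\dim\Lambda_i(C_0)\big)
\leq\dim C_1-\dim C_0+O(\eta),
\]
where the constant depends only on $r$, $\kappa$, and $\ell$.
\end{lemma}
\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Let
\[
\Lambda'=\big(\Lambda_r\cap(C_1\oplus V)\big)+(C_0\oplus0).
\]
Let $J$ be the projection of $\Lambda'$ to $H$, and let
$K=\{h:(h,0)\in\Lambda'\}$. These three spaces are $O(\eta)$-invariant, and
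$C_0\leq K\leq J\leq C_1$. Also $\Lambda'(H)=\Lambda_r(C_1)$ and
$\Lambda'(0)=\Lambda_r(C_0)$. Computing $\dim\Lambda'$ from each of its two
projections gives
\begin{equation}\label{eq:middle}
\dim\Lambda_r(C_1)-\dim\Lambda_r(C_0)=\dim J-\dim K .
\end{equation}

For $i<r$, consider
\[
W_i=\{v+v':(h,v)\in\Lambda_i\text{ and }(h,v')\in\Lambda'\text{ for some }h\}
\leq V_{I_i}\oplus V_{I_r}.
\]
This is the image, under $(h,v,v')\mapsto v+v'$, of an intersection of two
$O(\eta)$-invariant subspaces of $H\oplus V\oplus V$. So $W_i$ is
$O(\eta)$-invariant. By Proposition~\ref{prop:round}, it is within $O(\eta)$ of
some $V_I$.

The projection of $W_i$ to $V_{I_i}$ is $\Lambda_i(J)$, and its intersection with
$V_{I_i}$ is $\Lambda_i(K)$. For $V_I$, the projection and the intersection
coincide. Therefore
\begin{equation}\label{eq:avoid}
\dim\Lambda_i(J)-\dim\Lambda_i(K)=O(\eta)\qquad(i<r).
\end{equation}
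Apply the induction hypothesis for $\Lambda_1,\dots,\Lambda_{r-1}$ to the pairs
$C_0\leq K$ and $J\leq C_1$. Adding the two resulting inequalities
to~\eqref{eq:middle} and~\eqref{eq:avoid} proves the lemma.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Fix $g$, and apply Lemma~\ref{lem:lc} with $\epsilon=1/(432g^2)$. Let
$\delta\in(0,1)$ be a small constant, and let $L$ be an integer greater than
$8g^2/\delta^2$. The constants hidden in $O(\cdot)$ below depend only on
$\Sigma$, $\Gamma$, $\Theta$, and $d_0$. They do not depend on $\delta$, on $L$,
or on the input. So $\delta$, and then $L$, can be chosen at the end in terms of
$g$ alone.

\subsection{The reduction}

\paragraph{The pattern.}
We use $25$ \emph{attributes}: signs $\sigma_1,\dots,\sigma_{22}\in\{+,-\}$, a
type $\tau\in\Theta$, and labels $\alpha\in\Sigma$ and $\beta\in\Gamma$. A
\emph{part} assigns values to some of the attributes. The parts that we use are
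grouped into the following \emph{splittings}.
\begin{enumerate}
\item For each $s\in[22]$, the two assignments to $\sigma_s$.
\item The assignments to $\tau$.
\item For each $s\leq11$, the assignments to $(\sigma_s,\alpha)$.
\item For each $s>11$, the assignments to $(\sigma_s,\beta)$.
\item The assignments to $(\tau,\alpha,\beta)$ with $\beta=\pi_\tau(\alpha)$.
\end{enumerate}
The splittings in (1) and (2), and their parts, are called \emph{plain}. Two
parts \emph{conflict} if they give different values to a common attribute. In
particular, distinct parts of one splitting conflict.

The block rows and block columns are indexed by the words of length at most $L$
over the alphabet of parts. A word is plain if all its letters are, so the empty
word $\emptyset$ is plain. The pattern $\Omega$ consists of
\begin{enumerate}
\item[(P1)] the pairs $(v,vu)$ and $(vu,v)$, where $u$ is plain;
\item[(P2)] the pairs $(vau,vbu')$, where $a$ and $b$ are conflicting parts.
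\end{enumerate}
The words not otherwise restricted are arbitrary. These two families are
disjoint, and $\Omega$ does not depend on the input.

\paragraph{The spaces.}
Let $(X,Y,E)$ be an instance of the labelling problem. Let $w$ be the product of
the sizes of all the splittings. Put $m_\emptyset=w^L$, and $m_{va}=m_v/|c|$ when
$a$ belongs to the splitting $c$. These numbers are positive integers. Let
$(X_v,Y_v,E_v)$ consist of $m_v$ disjoint copies of the instance.

Choose a prime $p$ of polynomial size with $S=p^2+p+1\geq2w^L|E|+8$. Set
\[
V^v=\Q^{E_v}\otimes\Q^S\otimes\Q^2,\qquad N_v=\dim V^v,\qquad N=N_\emptyset .
\]
The block size for the word $v$ is $N_v$.

Grouping the edges by their endpoints in $X_v$ divides $V^v$ into fibers over
$X_v$. Lemma~\ref{lem:sep} gives separating matrices $Z_1,\dots,Z_{11}$ for these
fibers. Grouping the edges by their endpoints in $Y_v$ similarly gives
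$Z_{12},\dots,Z_{22}$.

The attribute $\sigma_s$ decomposes $V^v$ into the two eigenspaces of the
involution $Z_s$. The attribute $\tau$ decomposes it according to the types of
the edges. Given a labelling of the instance, used on each copy, the attributes
$\alpha$ and $\beta$ decompose it according to the labels of the endpoints. All
these decompositions are orthogonal. For a part $a$, let $V^v[a]$ be the
intersection of the summands that $a$ selects. Conflicting parts give orthogonal
subspaces. For plain $a$, the space $V^v[a]$ does not involve a labelling.

\begin{claim}\label{claim:basis}
Let $v$ have length less than $L$. Suppose that $a$ is plain, or that the
labelling is balanced and satisfies all edges. Then $V^v[a]$ has dimension
$N_{va}$ and has a rational orthonormal basis. For plain $a$, such a basis can be
found in polynomial time.
\end{claim}
\begin{proof}
Each eigenspace of $Z_s$ contains half of every fiber on the relevant side, and
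the label on that side is constant on each fiber. Every $x$ meets one edge of
each type. If all edges are satisfied, then $\tau$ and $\alpha$ determine
$\beta$. Together with balance, these facts show that the parts of a splitting
divide $V^v$ into subspaces of equal dimension.

By the form of $Z_s$, the space $V^v[a]$ has an orthogonal basis consisting
either of standard basis vectors, or of vectors $e_i\pm e_j$. In the second case,
divide the basis into pairs $f,f'$, which is possible since $N_{va}$ is even.
Replace each pair by $(f+f')/2$ and $(f-f')/2$.
\end{proof}

\paragraph{The specified blocks.}
Let $T_{v,a}\in\M(N_v\times N_{va},\Q)$ have such a basis as its columns. For a
word $u=a_1\cdots a_j$, put
\[
T_{v,u}=T_{v,a_1}T_{va_1,a_2}\cdots T_{va_1\cdots a_{j-1},a_j},
\]
with $T_{v,\emptyset}=I$. The reduction outputs $N$ and the partial matrix $M$
given by
\[
M_{v,vu}=M_{vu,v}^{\mathsf T}=T_{v,u}\quad\text{on (P1)},\qquad
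M_{vau,vbu'}=0\quad\text{on (P2)}.
\]
Only matrices $T_{v,a}$ with $a$ plain are used here. So $M$ is computed in
polynomial time, without knowing a labelling.

\paragraph{Completeness.}
Suppose that a balanced labelling satisfies all edges. Then all the $T_{v,u}$ are
defined, and they have orthonormal columns. Consider the block matrix whose
$(v,v')$ block is $T_{\emptyset,v}^{\mathsf T}T_{\emptyset,v'}$. Its $(v,vu)$
block is $T_{v,u}$. Its $(vau,vbu')$ block contains the factor
$T_{v,a}^{\mathsf T}T_{v,b}$, which vanishes when $a$ and $b$ conflict. So it is a
completion of $M$. It is the Gram matrix of a spanning family in $\Q^N$, hence
positive semidefinite of rank $N$.

\subsection{Finding a tight word}

For the rest of the proof, let $\widehat M$ be a complex completion of $M$ of
rank at most $gN$. We must find a labelling that satisfies an $\epsilon$ fraction
of the edges.

Let $\widehat M_v$ be the submatrix on the rows and columns whose words begin
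with $v$, and let $h(v)$ be its rank. Let $q(v)\leq h(v)$ be the rank of the
columns of $\widehat M_v$ indexed by the words $vu$ with $u$ plain.

For a splitting $c$, (P2) shows that $\widehat M_v$ contains the block diagonal
matrix $\bigoplus_{a\in c}\widehat M_{va}$. Hence
\begin{equation}\label{eq:super}
h(v)\geq\sum_{a\in c}h(va)\quad\text{for all }c,\qquad
q(v)\geq\sum_{a\in c}q(va)\quad\text{for plain }c .
\end{equation}
Call a word $v$ of length less than $L$ \emph{tight} if $h(v)\leq2gN_v$, and in
each inequality of~\eqref{eq:super} the two sides differ by at most $\delta N_v$.

\begin{claim}
There is a tight word.
\end{claim}
\begin{proof}
Put $\lambda=\delta/(4g)$ and $\phi(v)=(h(v)+\lambda q(v))/N_v$. Then
$\phi(\emptyset)\leq2g$. Suppose that $v$ has length less than $L$, satisfies
$\phi(v)\leq2g$, and is not tight. Then for some splitting $c$, an inequality
in~\eqref{eq:super} has a gap greater than $\delta N_v$. Recall that
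$N_{va}=N_v/|c|$ for $a\in c$.

If the gap is in the inequality for $q$, the average of $\phi(va)$ over $a\in c$
is at most $\phi(v)-\lambda\delta$. If it is in the inequality for $h$, we use
$q\leq h$ to bound this average by
\[
(1+\lambda)\big(h(v)/N_v-\delta\big)\leq h(v)/N_v-\delta+2g\lambda
\leq\phi(v)-\lambda\delta .
\]
Either way, $\phi(va)\leq\phi(v)-\lambda\delta$ for some $a$. This cannot be
repeated $L$ times starting from $\emptyset$, since $\phi\geq0$ and
$L\lambda\delta>2g$.
\end{proof}

\subsection{The structure at a tight word}

Fix a tight word $v$, and put $\eta=\delta N_v$. Write $U\approx U'$ if
$\dist(U,U')=O(\eta)$. Note that $U\leq U'\approx U''$ implies
$U\approx U\cap U''$. Let $V=V^v\otimes\C$ and $V[a]=V^v[a]\otimes\C$. Let $H$ be
the column space of $\widehat M_v$, so that $\dim H\leq2gN_v$. For a part $a$, let
$H_a\leq H$ be spanned by the columns whose words begin with $va$.

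\begin{claim}\label{claim:split}
\begin{enumerate}
\item For each splitting $c$, there is a decomposition
$H=\bigoplus_{a\in c}\widetilde H_a$ with $\widetilde H_a\approx H_a$.
\item Suppose that two splittings involve a common attribute, and fix a value of
that attribute. Let $c'$ and $c''$ be their sets of parts with this value. Then
$\sum_{a\in c'}H_a\approx\sum_{b\in c''}H_b$.
\end{enumerate}
\end{claim}
\begin{proof}
Let $\rho_a$ be the map restricting a vector of $H$ to the rows whose words begin
with $va$. Then $\dim\rho_a(H_a)=h(va)$, and $\rho_a(H_b)=0$ whenever $a$ and $b$
conflict.

For a subset $c'$ of a splitting $c$, let
$K_{c'}=\bigcap_{a\in c\setminus c'}\ker\rho_a$. This space contains
$\sum_{a\in c'}H_a$. The map $(\rho_a)_{a\in c\setminus c'}$ has rank at least
$\sum_{a\in c\setminus c'}h(va)$. So tightness gives
\begin{equation}\label{eq:sandwich}
\sum_{a\in c'}h(va)\leq\dim\sum_{a\in c'}H_a\leq\dim K_{c'}
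\leq\sum_{a\in c'}h(va)+\eta .
\end{equation}

For (1), choose in each $H_a$ a subspace of dimension $h(va)$ on which $\rho_a$
is injective. By~\eqref{eq:sandwich}, it has codimension at most $\eta$ in $H_a$.
These subspaces are independent as $a$ ranges over $c$, and their sum has
codimension at most $\eta$ in $H$. Add a complement of the sum to one of them.

For (2), let $c$ be the splitting containing $c'$. Every part of $c''$ conflicts
with every part of $c\setminus c'$. Hence
$\sum_{b\in c''}H_b\leq K_{c'}\approx\sum_{a\in c'}H_a$. The same holds with $c'$
and $c''$ exchanged, which proves (2).
\end{proof}

\paragraph{Operators on $H$.}
Let $z_s$ be the involution of $H$ with eigenspaces
$\widetilde H_{(\sigma_s=+)}$ and $\widetilde H_{(\sigma_s=-)}$. Using
splitting~(5), let $H[\tau]$, $H[\alpha]$, and $H[\beta]$ be the sums of the
$\widetilde H_a$ with the indicated value of the attribute. For
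$A\subseteq\Sigma$ and $B\subseteq\Gamma$, put
$H[A]=\bigoplus_{\alpha\in A}H[\alpha]$ and
$H[B]=\bigoplus_{\beta\in B}H[\beta]$.

Let $s\leq11$. By Claim~\ref{claim:split}, we have
$H[\alpha]\approx H_{(\sigma_s=+,\alpha)}+H_{(\sigma_s=-,\alpha)}$. By the same
claim, each of these two summands is within $O(\eta)$ of its intersection with an
eigenspace of $z_s$. So $H[\alpha]$ is within $O(\eta)$ of a $z_s$-invariant
subspace. Thus every $H[A]$ is $O(\eta)$-invariant under $z_1,\dots,z_{11}$. In
the same way, every $H[B]$ is $O(\eta)$-invariant under $z_{12},\dots,z_{22}$.

\paragraph{A map to $V$.}
So far we have used only the zero blocks. We now use (P1) to relate $z_s$ to
$Z_s$. Let $\psi:H\to V$ be the restriction to the rows indexed by $v$ itself.
Let $Q\leq H$ be spanned by the columns indexed by $vu$ with $u$ plain. Since
$M_{v,v}=I$, we have $\psi(Q)=V$.

For a plain part $a$, let $Q_a\leq Q\cap H_a$ be spanned by the columns indexed
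by $vau$ with $u$ plain. Since $M_{v,vau}=T_{v,a}T_{va,u}$, we have
$\psi(Q_a)\leq V[a]$. For a plain splitting $c$, applying $(\rho_a)_{a\in c}$
shows that $\dim\sum_{a\in c}Q_a\geq\sum_{a\in c}q(va)$. By tightness,
\begin{equation}\label{eq:Q}
Q\approx\sum_{a\in c}Q_a .
\end{equation}

For a type $\tau$, put $\widetilde Q_\tau=Q_{(\tau)}\cap H[\tau]$. By
Claim~\ref{claim:split}, we have $H_{(\tau)}\approx H[\tau]$, and so
$\widetilde Q_\tau\approx Q_{(\tau)}$. Therefore
$\widetilde Q:=\bigoplus_\tau\widetilde Q_\tau$ satisfies $\widetilde Q\approx Q$.
Let
\[
\cG=\{(h,\psi h):h\in\widetilde Q\}\leq H\oplus V .
\]

\begin{claim}\label{claim:graph}
$\cG$ is $O(\eta)$-invariant under all the operators $z_s\oplus Z_s$.
\end{claim}
\begin{proof}
Let $a_+$ and $a_-$ be the two plain parts for $\sigma_s$. By~\eqref{eq:Q},
\[
\widetilde Q\approx(Q_{a_+}\cap\widetilde H_{a_+})
+(Q_{a_-}\cap\widetilde H_{a_-}).
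\]
If $h$ lies in the summand with sign $\pm$, then $z_sh=\pm h$ and
$Z_s\psi h=\pm\psi h$. So the graph of $\psi$ over the right-hand side is
invariant under $z_s\oplus Z_s$, and $\cG$ is within $O(\eta)$ of it.
\end{proof}

\subsection{Decoding a labelling}

\paragraph{From subspaces to lists.}
For $A\subseteq\Sigma$, let $U_A=\psi(\widetilde Q\cap H[A])$. This is the
projection to $V$ of $\cG\cap(H[A]\oplus V)$, so it is $O(\eta)$-invariant under
$Z_1,\dots,Z_{11}$. By Proposition~\ref{prop:round}, there is
$X(A)\subseteq X_v$ with $U_A\approx V_{X(A)}$. Since $U_\emptyset=0$ and
$U_\Sigma\approx V$, we may take $X(\emptyset)=\emptyset$ and $X(\Sigma)=X_v$.

Likewise, for $B\subseteq\Gamma$ there is $Y(B)\subseteq Y_v$ with
$U_B:=\psi(\widetilde Q\cap H[B])\approx V_{Y(B)}$. We take
$Y(\emptyset)=\emptyset$ and $Y(\Gamma)=Y_v$. Define
\begin{align*}
\List(x)&=\{\alpha:x\in X(A\cup\{\alpha\})\setminus X(A)
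\text{ for some }A\subseteq\Sigma\},\\
\List(y)&=\{\beta:y\in Y(B\cup\{\beta\})\setminus Y(B)
\text{ for some }B\subseteq\Gamma\}.
\end{align*}

\begin{claim}\label{claim:consistent}
For all but an $O(\delta)$ fraction of the edges $xy\in E_v$, there are
$\alpha\in\List(x)$ and $\beta\in\List(y)$ with $\pi_\tau(\alpha)=\beta$, where
$\tau$ is the type of the edge.
\end{claim}
\begin{proof}
Let $P_\tau$ be the coordinate projection of $V$ onto $V[(\tau)]$. Each of
$\widetilde Q$, $H[A]$, and $H[B]$ is the direct sum of its intersections with
the spaces $H[\tau]$. Moreover $\psi(\widetilde Q_\tau)\leq V[(\tau)]$. Hence
\[
P_\tau U_A=\psi(\widetilde Q_\tau\cap H[A]),\qquad
P_\tau U_B=\psi(\widetilde Q_\tau\cap H[B]).
\]
By the definition of splitting~(5), the spaces $H[B]$ and $H[\pi_\tau^{-1}(B)]$
have the same intersection with $H[\tau]$. So
$P_\tau U_B=P_\tau U_{\pi_\tau^{-1}(B)}$, and therefore
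\[
P_\tau V_{Y(B)}\approx P_\tau V_{X(\pi_\tau^{-1}(B))}.
\]
Both sides are coordinate subspaces, and each edge accounts for $N_v/|E_v|$
coordinates. Summing over $\tau$ and $B$, we find that all but an $O(\delta)$
fraction of the edges satisfy
\begin{equation}\label{eq:minor}
y\in Y(B)\iff x\in X(\pi_\tau^{-1}(B))\qquad\text{for every }B\subseteq\Gamma .
\end{equation}

Take such an edge. Starting from the empty set, add the elements of $\Gamma$ one
at a time. At some step we have $y\in Y(B\cup\{\beta\})\setminus Y(B)$, so
$\beta\in\List(y)$. Now start from $\pi_\tau^{-1}(B)$, and add the elements of
$\pi_\tau^{-1}(\beta)$ one at a time. By~\eqref{eq:minor}, the vertex $x$ is
outside $X(\cdot)$ at the start and inside it at the end. So some
$\alpha\in\pi_\tau^{-1}(\beta)$ belongs to $\List(x)$.
\end{proof}

\begin{claim}\label{claim:short}
The average of $|\List(x)|$ over $x\in X_v$ is at most $2g+O(\delta)$. The same
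holds for $Y_v$.
\end{claim}
\begin{proof}
Fix $\alpha\in\Sigma$. Partition $\{x:\alpha\in\List(x)\}$ into sets
$I_A\subseteq X(A\cup\{\alpha\})\setminus X(A)$, indexed by $A\subseteq\Sigma$.
Let $P_A$ be the coordinate projection of $V$ onto $V_{I_A}$. It commutes with
$Z_1,\dots,Z_{11}$. So by Claim~\ref{claim:graph}, the space
\[
\Lambda_A=\{(h,P_A\psi h):h\in\widetilde Q\}+(H[A]\oplus0)\leq H\oplus V_{I_A}
\]
is $O(\eta)$-invariant under $z_s\oplus Z_s$ for $s\leq11$. From the definitions,
\[
\Lambda_A(H[\alpha])=P_AU_{A\cup\{\alpha\}}\approx V_{I_A},\qquad
\Lambda_A(0)=P_AU_A\approx0 .
\]
Lemma~\ref{lem:jh}, with $C_0=0$ and $C_1=H[\alpha]$, now gives
\[
\frac{N_v}{|X_v|}\,\big|\{x:\alpha\in\List(x)\}\big|
=\sum_A\dim V_{I_A}\leq\dim H[\alpha]+O(\eta).
\]
Sum over $\alpha$, and use $\sum_\alpha\dim H[\alpha]=\dim H\leq2gN_v$. The
argument for $Y_v$ is the same, with $s>11$.
\end{proof}

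\paragraph{Conclusion.}
Choose $\delta$ so small that the exceptional fraction in
Claim~\ref{claim:consistent} is at most $1/6$, and the averages in
Claim~\ref{claim:short} are at most $3g$. By Markov's inequality, at most a
quarter of the vertices on each side have lists longer than $12g$. The graph is
regular on each side. So at least a third of the edges satisfy the conclusion of
Claim~\ref{claim:consistent} and have both lists of size at most $12g$.

Label each vertex independently by a uniformly random element of its list, or
arbitrarily if the list is empty. The expected fraction of satisfied edges in
$E_v$ is at least
\[
\frac{1}{3\cdot(12g)^2}=\epsilon .
\]
Hence some labelling of one of the $m_v$ copies of $(X,Y,E)$ satisfies at least
an $\epsilon$ fraction of its edges. So in case (2) of Lemma~\ref{lem:lc}, every
complex completion of $M$ has rank greater than $gN$. Theorem~\ref{thm:main}
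follows.

\section{Proof of Corollary~\ref{cor:app}}\label{sec:app}

Let $M$ be a partial matrix from Theorem~\ref{thm:main}.

For (1), let $A$ be the completion of $M$ by zeros. Use one term $B_iX_iC_i$ for
each unspecified block, where $B_i$ and $C_i$ place $X_i$ in that block. The
least rank is then $\mr_\F(M)$.

For (2), divide $x$ into blocks $x_j$ according to the block columns. Receiver
$i$ knows $x_j$ for $(i,j)\notin\Omega$, and wants
$\sum_{j:(i,j)\in\Omega}M_{i,j}x_j$. This can be computed linearly from a
broadcast $Rx$ exactly when the $i$th block row of $M$ has a completion whose
rows lie in the row space of $R$. So the shortest broadcast has length
$\mr_\F(M)$.

For (3), take one point for each row of $M$, grouped by blocks. Take the origin
as one further group. Prescribe distance $1$ from the origin to every other
point. Prescribe squared distance $2-2m$ between two points whose entry in $M$ is
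specified and equal to $m$. By passing to Gram matrices, a realization in $\R^r$
exists exactly when $M$ has a real positive semidefinite completion of rank at
most $r$. The least such $r$ is $N$ in the first case of Theorem~\ref{thm:main},
and no $r\leq gN$ works in the second.

\end{document}
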